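\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}_\e}
\newcommand{\Heff}{\mathcal{H}^{\mathrm{eff}}}
\newcommand{\Res}{\mathcal{R}_\e}
\newcommand{\Reff}{\mathcal{R}^{\mathrm{eff}}_\e}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Thin waveguide with twisted boundary conditions:\\ a two-mode proof of the resolvent asymptotics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the uniform resolvent asymptotics for the Laplacian in a thin strip with twisted Dirichlet and Neumann conditions, a problem studied by Borisov and Cardone. The higher transverse modes are eliminated by the Riesz representation theorem. Two scalar equations remain, and they give both the effective operators and the rates of convergence. For critical lengths we obtain the estimate of Borisov and Cardone as they state it. Several of their other estimates are false as stated. We prove this and establish corrected versions.
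\end{abstract}

\section{Introduction}

This paper is about the Laplacian in an infinite strip of small width $\e$. The Dirichlet condition is imposed on two half-lines, which lie on opposite sides of the strip and run in opposite directions. The rest of the boundary carries the Neumann condition, and the two Neumann half-lines overlap along a length $2L$. Either $L=\e\ell$ with $\ell$ fixed, or $L$ itself is fixed. The aim is to approximate the resolvent in operator norm as $\e\to+0$.

Thin domains usually lead to one-dimensional operators, and the delicate point is the coupling at the junctions. Molchanov and Vainberg \cite{MV1} and Grieser \cite{Gr} showed by scattering theory that near the threshold of the essential spectrum the coupling is determined by the bounded solutions in the rescaled junction. Criteria for such solutions to be absent or present are given in \cite{Pa,BN}. The same mechanism governs the resolvent convergence for sharply bent strips \cite{ACF,Ca}. For thin Neumann structures, see \cite{CEK,CW} and the references there.

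The twisted strip was introduced by Dittrich and K\v{r}\'{\i}\v{z} \cite{DK}. Borisov and Cardone studied its discrete spectrum in \cite{BC1} and the limit of small width in \cite{BC2}. Their argument in \cite{BC2} is the only earlier one for this limit that we know. It rests on the analytic continuation of the resolvent through the threshold, constructed in \cite{BC1}, and on estimates for series of Green functions. For fixed $L$ it also uses two auxiliary problems with radiation conditions.

We reprove the results of \cite{BC2} as far as they are true. For $L=\e\ell$ with critical $\ell$ we obtain the rate $\e^{1/2}$ stated there. For fixed $L$ and energies near zero we obtain the stated rate $\e^{1/2}$ in $W_2^1$. \emph{The remaining estimates of \cite{BC2} cannot be proved as stated, and we disprove them.} For noncritical $\ell$, and for fixed $L$ near zero energy, the error in $L_2$ is of exact order $\e$, not $\e^{3/2}$. In both cases we recover the rates of \cite{BC2} by adding a corrector of rank at most two. For fixed $L$ near the threshold, convergence fails along a sequence of resonant widths, and we prove that it holds away from the resonances.

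One argument covers all the cases. A symmetry reduces the problem to a half-strip, which we cut where the boundary condition changes. On each side of the cut we split off the lowest transverse mode. The energy of what is left is positive definite, so this part acts on the two modes only through a $2\times2$ Gram matrix. The rest is a calculation with two ordinary differential equations. No analytic continuation, Fredholm theory or corner asymptotics is needed, and no lemma of \cite{BC2} is used.

The elimination of evanescent modes is a known idea. It is a Schur complement, and for junctions of waveguides it was developed by Pavlov and his coauthors under the name of the intermediate Hamiltonian; see \cite{Pav}. Orthogonality to the lowest mode is used in \cite[Sec.~2.4]{BN} to exclude trapped modes, and the parity decomposition appears in \cite{BC1}. Our contribution is to remove the lowest mode on both sides of the cut and to deduce all the operator estimates from the resulting coercive problem.

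\section{Formulation of the problem and the main result}

Let $\Pi^{(\e)}:=\RR\times(0,\e)$ and $L\geqslant0$. We denote by $\cH^{(\e)}_L$ the self-adjoint operator in $L_2(\Pi^{(\e)})$ generated by the form $\|\nabla u\|^2$ on the functions in $W_2^1(\Pi^{(\e)})$ that vanish on $(L,\infty)\times\{0\}$ and on $(-\infty,-L)\times\{\e\}$. We fix $\lambda\in\mathbb{C}\setminus\RR$ and put $\kappa:=\sqrt{-\lambda}$ with $\RE\kappa>0$. For $E\in\{0,\pi^2/4\}$ let
\[
\Res:=\big(\cH^{(\e)}_L-E\e^{-2}-\lambda\big)^{-1}.
\]
By self-adjointness this operator exists for all $\e$, and its norm is at most $|\IM\lambda|^{-1}$.

The essential spectrum of $\cH^{(1)}_\ell$ is $[\pi^2/4,\infty)$. There are numbers $0<\ell_1<\ell_2<\dots$ such that $\cH^{(1)}_\ell$ has exactly $n$ eigenvalues below $\pi^2/4$ when $\ell_n<\ell\leqslant\ell_{n+1}$; see \cite[Th.~2.2]{BC1}. These numbers are called \emph{critical}. This statement defines them, and it is the only result on the model that we quote.

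Let $\chi(t):=\sqrt2\sin\frac{\pi t}{2}$ and
\[
\chi^{(\e)}_L(x):=\e^{-1/2}
\begin{cases}
\chi(x_2/\e), & x_1>L,\\
1, & |x_1|<L,\\
\chi(1-x_2/\e), & x_1<-L,
\end{cases}
\qquad
\cP_Lf:=\int_0^\e f\chi^{(\e)}_L\,dx_2 .
\]
A function has \emph{parity} $\sigma=\pm1$ if $f(-x_1,\e-x_2)=\sigma f(x)$. The norms of operators from $L_2(\Pi^{(\e)})$ into $L_2$ and into $W_2^1$ are written $\|\cdot\|_0$ and $\|\cdot\|_1$. In the latter, the gradient is taken separately for $x_1>0$ and $x_1<0$; this matters only for the corrector below. Constants $C$ may depend on $\lambda$ and on the fixed parameter, $\ell$ or $L$, but not on $\e$. Throughout, $\e$ is sufficiently small.

First let $L=\e\ell$ with $\ell\geqslant0$ fixed, and let $E=\pi^2/4$. The effective operator $\Heff$ acts as $-d^2/dx_1^2$ on the functions in $W_2^2(\RR\setminus\{0\})$ that satisfy $U(\pm0)=0$ if $\ell$ is noncritical, and
\[
U(+0)=(-1)^{n-1}U(-0),\qquad U'(+0)=(-1)^{n-1}U'(-0)
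\]
if $\ell=\ell_n$. We put $\Reff:=\chi^{(\e)}_0(\Heff-\lambda)^{-1}\cP_0$.

\begin{theorem}\label{th1}
Let $L=\e\ell$ and $E=\pi^2/4$. If $\ell$ is critical, then
\begin{equation}\label{crit}
\|\Res-\Reff\|_0\leqslant C\e^{1/2}.
\end{equation}
If $\ell$ is noncritical, then $\|\Res-\Reff\|_0\leqslant C\e$ and
\begin{equation}\label{noncrit}
\|\Res-\Reff-\e\cK\|_0\leqslant C\e^{3/2},\qquad
\|\Res-\Reff-\e\cK\|_1\leqslant C\e^{1/2}.
\end{equation}
Here $\cK$ preserves parity and acts on functions of parity $\sigma$ by
\begin{equation}\label{K}
(\cK f)(x)=s_\sigma\,\chi^{(\e)}_0(x)\,e^{-\kappa x_1}\int_0^\infty e^{-\kappa t}(\cP_0f)(t)\,dt,\qquad x_1>0.
\end{equation}
The real numbers $s_\sigma$ depend only on $\ell$ and are defined in \eqref{M}.
\end{theorem}

Now let $L>0$ be fixed. In this case $\Heff$ is $-d^2/dx_1^2$ with the Dirichlet condition at $x_1=\pm L$. Let $\mathcal{E}_0$ and $\mathcal{E}_{\pi^2/4}$ be the indicator functions of $[-L,L]$ and of its complement. We put $\Reff:=\chi^{(\e)}_L(\Heff-\lambda)^{-1}\mathcal{E}_E\cP_L$.

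\begin{theorem}\label{th2}
Let $L>0$ be fixed. If $E=0$, then
\[
\|\Res-\Reff\|_0\leqslant C\e,\qquad \|\Res-\Reff\|_1\leqslant C\e^{1/2},
\]
and $\|\Res-\Reff-\e\cK^0\|_0\leqslant C\e^{3/2}$ for the rank two operator $\cK^0$ defined in \eqref{K0}. If $E=\pi^2/4$ and $d:=\dist(L/\e,\{\ell_n\})>0$, then
\[
\|\Res-\Reff\|_0\leqslant C\e/d .
\]
\end{theorem}

The correctors and the factor $1/d$ cannot simply be dropped.

\begin{theorem}\label{th3}
\begin{enumerate}
\item[(i)] In Theorem~\ref{th1}, for every noncritical $\ell$,
\[
\|\Res-\Reff\|_0\geqslant C^{-1}\e,\qquad \|\Res-\Reff\|_1\geqslant C^{-1}.
\]
\item[(ii)] In Theorem~\ref{th2} with $E=0$, we have $\|\Res-\Reff\|_0\geqslant C^{-1}\e$.
\item[(iii)] In Theorem~\ref{th2} with $E=\pi^2/4$, we have $\|\Res-\Reff\|_0\geqslant C^{-1}$ along a sequence $\e_j\to0$.
\end{enumerate}
\end{theorem}

We compare these statements with Theorems~2.1 and~2.2 in the arXiv version of \cite{BC2}. Two misprints there have been corrected. For even $n$, the domain of $\Heff$ should not require continuity at zero. For $E=0$, the transverse profile should be $\chi^{(\e)}_L$, as it is in the proof given there.

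With this reading, \eqref{crit} and the $\|\cdot\|_1$ estimate for $E=0$ are exactly those of \cite{BC2}. Apart from these, \cite{BC2} asserts \eqref{noncrit} without the corrector, and it asserts the same rates for fixed $L$. Theorem~\ref{th3} contradicts each of these further assertions.

The discrepancy has two sources. In \cite[Sec.~4]{BC2} the norm of the series $\widetilde u_2^\perp$ is bounded by its coefficients, uniformly in $\e$. However, the first term of the series decays only like $e^{-\e\kappa|x_1|}$, and its norm carries an extra factor $\e^{-1/2}$. For fixed $L$ and $E=\pi^2/4$, the constant mode propagates in $|x_1|<L$ and can resonate, which the estimates in \cite[Sec.~5]{BC2} do not allow for. The need to exclude resonant widths is familiar from other thin networks \cite{MV2}.

\section{Preliminaries}

The unitary map $f\mapsto\e f(\e\,\cdot)$ takes the problem to the strip of width one, with $\ell=L/\e$. It multiplies the norms of gradients by $\e$. From now on we work in the rescaled variables, unless we say otherwise.

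All our operators preserve parity, so we may take $f$ of a fixed parity $\sigma$ and work in $\Omega:=(0,\infty)\times(0,1)$. Let $V$ consist of the functions $u\in W_2^1(\Omega)$ such that
\begin{equation}\label{bc}
u(x_1,0)=0\quad\text{for }x_1>\ell,\qquad u(0,x_2)=\sigma u(0,1-x_2).
\end{equation}
We write $\|\cdot\|$ for $L_2$-norms and normalize $\|f\|=1$ in $\Omega$. Then $u:=\Res f\in V$ satisfies
\begin{equation}\label{weak}
\fh(u,W):=(\nabla u,\nabla W)-E(u,W)=(F,W),\qquad W\in V,
\end{equation}
where $F:=\e^2(f+\lambda u)$. By self-adjointness,
\begin{equation}\label{apriori}
\|u\|\leqslant C,\qquad \|F\|\leqslant C\e^2 .
\end{equation}
We shall also use the embedding $W_2^2\subset C^1$ in the original variable $x_1$. After rescaling it reads as follows: on a half-line, or on an interval of length $L/\e$ with $L$ fixed,
\begin{equation}\label{sob}
\|z\|\leqslant C,\quad \|z''\|\leqslant C\e^2\quad\Longrightarrow\quad |z|\leqslant C\e^{1/2},\quad |z'|\leqslant C\e^{3/2}.
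\end{equation}

Let $\ell>0$. We cut $\Omega$ into $\Omega_0:=(0,\ell)\times(0,1)$ and $\Omega_1:=(\ell,\infty)\times(0,1)$, and write $u\in V$ as
\begin{equation}\label{split}
u=m(x_1)+v\quad\text{in }\Omega_0,\qquad u=y(x_1)\chi(x_2)+v\quad\text{in }\Omega_1 .
\end{equation}
Here $v(x_1,\cdot)$ is orthogonal to $1$ for $x_1<\ell$ and to $\chi$ for $x_1>\ell$. Since $1$ and $\chi$ are transverse eigenfunctions, the form splits:
\begin{equation}\label{form}
\fh[u]=\int_0^\ell\big(|m'|^2-E|m|^2\big)dx_1+\int_\ell^\infty\Big(|y'|^2+\big(\tfrac{\pi^2}{4}-E\big)|y|^2\Big)dx_1+\fb[v],
\end{equation}
where $\fb[v]:=\|\nabla v\|^2-E\|v\|^2$ and the gradient is taken in $\Omega_0\cup\Omega_1$.

Let $X$ be the space of functions $w\in W_2^1(\Omega_0\cup\Omega_1)$ that satisfy \eqref{bc}, the same orthogonality conditions as $v$, and
\begin{equation}\label{jump}
w(\ell+0,\cdot)-w(\ell-0,\cdot)=\mu(w)-\tau(w)\chi
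\end{equation}
for some numbers $\mu(w)$ and $\tau(w)$. These numbers are unique, because $1$ and $\chi$ are linearly independent. Thus $V$ is identified with the set of triples $(m,y,v)$ such that $m,y\in W_2^1$, $v\in X$,
\[
m(\ell)=\mu(v),\qquad y(\ell)=\tau(v),\qquad\text{and } m(0)=0\text{ if }\sigma=-1.
\]

The second transverse eigenvalues in $\Omega_0$ and $\Omega_1$ are $\pi^2$ and $9\pi^2/4$. Hence for $w\in X$
\begin{equation}\label{coer}
\fb[w]\geqslant\|\p_1w\|^2+\tfrac34\|\p_2w\|^2\geqslant\|\p_1w\|^2+7\|w\|^2 .
\end{equation}
So $X$ is a Hilbert space with inner product $\fb$, and $\|\cdot\|_X$ is equivalent to the $W_2^1$-norm uniformly in $\ell$. The one-dimensional trace inequalities and \eqref{coer} give
\begin{equation}\label{trace}
2\|w(\ell+0,\cdot)\|^2\leqslant\fb[w],\qquad\text{and}\qquad \|w(\ell-0,\cdot)\|^2\leqslant\fb[w]\quad\text{if }\ell\geqslant1 .
\end{equation}
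The functionals $\mu$ and $\tau$ are therefore bounded on $X$ for each $\ell$, uniformly in $\ell\geqslant1$. By the Riesz theorem there are real-valued $g_1,g_2\in X$ such that
\[
\mu(w)=\fb(w,g_1),\qquad \tau(w)=\fb(w,g_2).
\]
We denote their Gram matrix by $G_{ij}:=\fb(g_i,g_j)$. It depends on $\ell$, $\sigma$ and $E$, and it is bounded uniformly in $\ell\geqslant1$.

If $\ell=0$, then $\Omega_0$ is absent. In the definition of $X$ we replace \eqref{jump} and the second condition in \eqref{bc} by the requirement that $w+\tau(w)\chi$ satisfy that condition. This determines a bounded nonzero functional $\tau$, since $\chi(x_2)\not\equiv\sigma\chi(1-x_2)$. We put $m=0$, $\mu=0$ and $g_1=0$.

All our estimates follow from the next lemma. Let $F_0$ and $F_1$ be the inner products of $F(x_1,\cdot)$ with $1$ and $\chi$.

\begin{lemma}\label{lm1}
The components of the solution of \eqref{weak} satisfy
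\begin{equation}\label{ode}
-m''-Em=F_0,\qquad -y''+\big(\tfrac{\pi^2}{4}-E\big)y=F_1,
\end{equation}
with $m'(0)=0$ for $\sigma=1$ and $m(0)=0$ for $\sigma=-1$. Moreover,
\begin{align}
m(\ell)&=-G_{11}m'(\ell)+G_{12}y'(\ell)+O(\e^2),\label{row1}\\
y(\ell)&=-G_{12}m'(\ell)+G_{22}y'(\ell)+O(\e^2),\label{row2}\\
\|v\|_X&\leqslant C\big(|m'(\ell)|+|y'(\ell)|+\e^2\big),\label{vest}
\end{align}
and the constants can be chosen independent of $\ell\geqslant1$.
\end{lemma}

\begin{proof}
Testing \eqref{weak} with triples whose last component is zero gives \eqref{ode} and the condition at $x_1=0$. Now test with a triple whose last component is an arbitrary $w\in X$. We integrate the two one-dimensional terms by parts and use \eqref{ode}. This leaves
\[
\fb(v,w)=(F,w)-m'(\ell)\overline{\mu(w)}+y'(\ell)\overline{\tau(w)} .
\]
Hence $v=-m'(\ell)g_1+y'(\ell)g_2+r$, where $\|r\|_X\leqslant\|F\|\leqslant C\e^2$. This gives \eqref{vest}. Applying $\mu$ and $\tau$ gives \eqref{row1} and \eqref{row2}.
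\end{proof}

The other two lemmas express the critical values in terms of $G$. They replace the criterion in \cite[Th.~2.3]{BC1}. We put $a:=\int_0^1\chi\,dt=2\sqrt2/\pi$.

\begin{lemma}\label{lm2}
The function $G_{11}$ is positive and locally Lipschitz in $\ell>0$, and $|dG_{11}/d\ell|\leqslant G_{11}/\ell$ almost everywhere. If $\ell\geqslant1/2$, then $G_{11}>1$.
\end{lemma}

\begin{proof}
We have $G_{11}=\sup_w|\mu(w)|^2/\fb[w]$. Take $w=\zeta(x_1)(\chi-a)$ in $\Omega_0$ and $w=0$ in $\Omega_1$, where $\zeta(0)=0$ and $\zeta(\ell)=1$. Then $\mu(w)=a$, so $G_{11}>0$. For $\ell\geqslant1/2$ the choice $\zeta=\max\{0,1-2(\ell-x_1)\}$ gives
\[
\fb[w]\leqslant 2(1-a^2)+\pi^2/24<0.8<a^2 .
\]
Finally, dilation in $x_1$ identifies $X$ with the corresponding space for $\ell=1$ and preserves $\mu$. It turns $\fb[w]$ into $\ell^{-1}\|\p_1w\|^2+\ell(\|\p_2w\|^2-E\|w\|^2)$, where both terms are nonnegative. So $\log G_{11}$ is a $1$-Lipschitz function of $\log\ell$.
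\end{proof}

For $E=\pi^2/4$ let $c(t):=\cos\frac{\pi t}{2}$ if $\sigma=1$ and $c(t):=\sin\frac{\pi t}{2}$ if $\sigma=-1$. Define
\[
D:=c(\ell)+G_{11}c'(\ell)\quad\text{for }\ell>0,\qquad D:=1\quad\text{for }\ell=0 .
\]

\begin{lemma}\label{lm3}
We have $D=0$ if and only if $\ell=\ell_n$ and $\sigma=(-1)^{n-1}$. In that case $G_{12}\ne0$. Moreover, $n-1<\ell_n<n$, and $|D|\geqslant\frac12\dist(\ell,\{\ell_n\})$ for $\ell\geqslant2$.
\end{lemma}

\begin{proof}
We introduce a Pr\"ufer-type phase
\[
\Theta(\ell):=\ell+\tfrac2\pi\arctan\big(\tfrac\pi2G_{11}\big)\in(\ell,\ell+1),
\qquad\text{so that}\qquad D=c(\Theta)\sqrt{1+\tfrac{\pi^2}{4}G_{11}^2}.
\]
Call an integer $n\geqslant1$ admissible if $(-1)^{n-1}=\sigma$. These integers are the positive zeros of $c$. By Lemma~\ref{lm2}, almost everywhere
\begin{equation}\label{phase}
|\Theta'-1|\leqslant\frac{|\sin\pi(\Theta-\ell)|}{\pi\ell}.
\end{equation}
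At a point where $\Theta$ is an integer, the right side equals $|\sin\pi\ell|/(\pi\ell)<1$, so $\Theta$ is strictly increasing near that point. Hence for each admissible $n$ the set $\{\Theta>n\}$ is a half-line $(t_n,\infty)$ with $n-1\leqslant t_n<n$. If $t_n>0$, it is the only root of $\Theta=n$, and $t_n>n-1$.

To identify $t_n$, we count the eigenvalues below $\pi^2/4$ with eigenfunctions of parity $\sigma$. Their number is the maximal dimension of a subspace of $V$ on which $\fh$ is negative. Since $|\mu(v)|^2\leqslant G_{11}\fb[v]$, formula \eqref{form} gives
\[
\fh[u]\geqslant\int_0^\ell\big(|m'|^2-\tfrac{\pi^2}{4}|m|^2\big)dx_1+\frac{|m(\ell)|^2}{G_{11}} .
\]
For $v=m(\ell)g_1/G_{11}$ and $y=\tau(v)e^{-\delta(x_1-\ell)}$ the two sides differ by $\delta|\tau(v)|^2/2$, and $\delta>0$ is arbitrary. So we must count the eigenvalues $\omega^2<\pi^2/4$ of $-d^2/dx_1^2$ on $(0,\ell)$, with the parity condition at $0$ and with $m(\ell)+G_{11}m'(\ell)=0$. The eigenvalues of this problem are given by
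\[
\omega\ell+\arctan(\omega G_{11})=\pi n/2,\qquad n\text{ admissible},
\]
and $\omega<\pi/2$ exactly when $\Theta>n$. Adding the two parities, we find that $\cH^{(1)}_\ell$ has $\#\{n:t_n<\ell\}$ eigenvalues below $\pi^2/4$. Therefore $t_n=\ell_n>0$. This proves the description of the zeros of $D$ and the bounds for $\ell_n$.

Suppose that $D=G_{12}=0$. Then $\tau(g_1)=0$ and $\mu(g_1)=G_{11}$. Since $g_1(\ell-0,\cdot)$ is orthogonal to $1$, \eqref{jump} gives $\|g_1(\ell+0,\cdot)\|\geqslant G_{11}$. By \eqref{trace}, $2G_{11}^2\leqslant\fb[g_1]=G_{11}$, that is, $G_{11}\leqslant1/2$. For $\ell\geqslant1/2$ this contradicts Lemma~\ref{lm2}. For $\ell<1/2$ the equality $D=0$ forces $\Theta=1$. Then $G_{11}=\frac2\pi\cot\frac{\pi\ell}{2}>\frac2\pi$, which is again a contradiction.

Finally, let $\ell\geqslant2$ and let $n$ be an admissible integer nearest to $\Theta(\ell)$. Then $n\geqslant2$ and $\ell_n>1$. By \eqref{phase}, $\Theta'\geqslant1/2$ on $[1,\infty)$. Hence $|D|\geqslant|c(\Theta)|\geqslant|\Theta(\ell)-n|\geqslant\frac12|\ell-\ell_n|$.
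\end{proof}

\section{Proof of Theorem~\ref{th1}}

Let $E=\pi^2/4$ and $k:=\e\kappa$. By \eqref{apriori}, \eqref{ode} and \eqref{sob},
\begin{equation}\label{ybd}
y(\ell)=O(\e^{1/2}),\qquad y'(\ell)=O(\e^{3/2}).
\end{equation}
Solving the first equation in \eqref{ode} by variation of constants, we get
\begin{equation}\label{mA}
m=Ac+O(\rho),\qquad m'=Ac'+O(\rho),\qquad \rho:=(1+\ell)^{1/2}\e^2,
\end{equation}
uniformly on $[0,\ell]$. Here $A$ is a number, and $A:=0$ if $\ell=0$. Relations \eqref{row1} and \eqref{row2} become
\begin{equation}\label{sys}
DA=G_{12}y'(\ell)+O(\rho),\qquad y(\ell)=-G_{12}c'(\ell)A+G_{22}y'(\ell)+O(\rho).
\end{equation}
So far the constants are uniform in $\ell\geqslant1$. In the rest of this section $\ell$ is fixed, and so $\rho=O(\e^2)$.

In the rescaled variables $\Reff f=U(x_1)\chi(x_2)$, where $U\in W_2^2(0,\infty)$ solves
\[
-U''+k^2U=\e^2f_1,\qquad f_1:=\int_0^1f\chi\,dx_2 .
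\]
On functions of parity $\sigma$, the conditions defining $\Heff$ reduce to $U'(0)=0$ if $\ell=\ell_n$ and $\sigma=(-1)^{n-1}$, and to $U(0)=0$ otherwise. By Lemma~\ref{lm3}, these are exactly the cases $D=0$ and $D\ne0$.

Since $\|U\|\leqslant C$ and $\|U''\|\leqslant C\e^2$, the bounds \eqref{sob} hold for $U$, and
\begin{equation}\label{taylor}
U(\ell)=U(0)+\ell U'(0)+O(\e^2),\qquad U'(\ell)=U'(0)+O(\e^2).
\end{equation}
The functions $y$ and $U$ solve the same equation for $x_1>\ell$. Hence, for some number $\beta$,
\begin{equation}\label{beta}
y-U=\beta e^{-kx_1},\qquad\text{and}\qquad \|e^{-kx_1}\|_{W_2^1(0,\infty)}\leqslant C\e^{-1/2}.
\end{equation}

\emph{The case $D=0$.} Here $G_{12}\ne0$ by Lemma~\ref{lm3}. Also $c'(\ell)\ne0$, because otherwise $c(\ell)$ would vanish too. The first equation in \eqref{sys} gives $y'(\ell)=O(\e^2)$. The second one and \eqref{ybd} give $A=O(\e^{1/2})$. By \eqref{mA} and \eqref{vest}, the norms of $m$ and $v$ are $O(\e^{1/2})$, and so is the norm of $U$ on $(0,\ell)$.

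Since $U'(0)=0$, we have $k\beta e^{-k\ell}=U'(\ell)-y'(\ell)=O(\e^2)$, that is, $\beta=O(\e)$. By \eqref{split} and \eqref{beta},
\begin{equation}\label{resN}
\|u-U\chi\|\leqslant C\e^{1/2}.
\end{equation}

\emph{The case $D\ne0$.} Now \eqref{sys} and \eqref{ybd} give $A=O(\e^{3/2})$. Hence the $W_2^1$-norms of $m$ and $v$ are $O(\e^{3/2})$. Since $U(0)=0$, the same is true of $U$ on $(0,\ell)$. Eliminating $A$ from \eqref{sys}, we obtain $y(\ell)=My'(\ell)+O(\e^2)$, where
\begin{equation}\label{M}
M:=G_{22}-\frac{G_{12}^2c'(\ell)}{D};\qquad\text{we put}\quad s_\sigma:=M-\ell .
\end{equation}
Substituting \eqref{beta} and \eqref{taylor} into this relation gives
\[
\beta e^{-k\ell}(1+kM)=s_\sigma U'(0)+O(\e^2).
\]
As $U'(0)=O(\e^{3/2})$, it follows that $\beta=s_\sigma U'(0)+O(\e^2)$. Therefore
\begin{equation}\label{resD}
\big\|u-U\chi-s_\sigma U'(0)e^{-kx_1}\chi\big\|_{W_2^1(\Omega)}\leqslant C\e^{3/2}.
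\end{equation}

We have $U'(0)=\e^2\int_0^\infty e^{-kt}f_1(t)\,dt$, so the last term inside the norm in \eqref{resD} is the rescaled function $\e\cK f$. By \eqref{beta}, its norm is $O(\e)$. For noncritical $\ell$, \eqref{resD} holds for both parities. Returning to the original variables, in which the gradient gains a factor $\e^{-1}$, we obtain \eqref{noncrit} and the bound $C\e$. For critical $\ell$, \eqref{resN} holds for one parity and \eqref{resD} for the other, and this gives \eqref{crit}. \qed

\section{Proof of Theorem~\ref{th2}}

Now $\ell=L/\e\geqslant2$, and we use the uniformity of the constants in Lemma~\ref{lm1}. As before, $k=\e\kappa$.

\emph{The case $E=\pi^2/4$.} Relations \eqref{ybd}, \eqref{mA} and \eqref{sys} hold with $\rho=O(\e^{3/2})$. By Lemma~\ref{lm3}, $d\leqslant1$ and $|D|\geqslant d/2$. Hence $A$, $y(\ell)$ and $\|v\|_X$ are $O(\e^{3/2}/d)$, and $\|m\|=O(\e/d)$.

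The function $\Reff f$ vanishes in $\Omega_0$. In $\Omega_1$ it equals $U\chi$, where $U$ solves the same equation as $y$ and $U(\ell)=0$. So $y-U=y(\ell)e^{-k(x_1-\ell)}$, and the norm of this function is $O(\e/d)$. The required estimate follows from \eqref{split}.

\emph{The case $E=0$.} The two modes exchange roles. Applying \eqref{sob} to $m$ gives $m'(\ell)=O(\e^{3/2})$. By \eqref{ode}, the function $y-y(\ell)e^{-\pi(x_1-\ell)/2}$ solves the Dirichlet problem for $-d^2/dx_1^2+\pi^2/4$ with right side $F_1$. Its $W_2^2$-norm is therefore $O(\e^2)$, and in particular $y'(\ell)=-\frac\pi2y(\ell)+O(\e^2)$.

Since $G_{22}\geqslant0$, relation \eqref{row2} now gives $y(\ell)=O(\e^{3/2})$. Thus the $W_2^1$-norms of $y$ and $v$ are $O(\e^{3/2})$. Eliminating $y$ from \eqref{row1}, we get
\begin{equation}\label{q}
m(\ell)=-q\,m'(\ell)+O(\e^2)=O(\e^{3/2}),\qquad q:=G_{11}-\frac{G_{12}^2}{G_{22}+2/\pi}.
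\end{equation}

The function $\Reff f$ vanishes in $\Omega_1$. In $\Omega_0$ it equals $U(x_1)$, where $U$ satisfies the same equation and the same condition at $0$ as $m$, and $U(\ell)=0$. Hence
\[
m-U=m(\ell)\,\eta(\e x_1),\qquad
\eta(t):=\frac{\cosh\kappa t}{\cosh\kappa L}\ \ (\sigma=1),\qquad
\eta(t):=\frac{\sinh\kappa t}{\sinh\kappa L}\ \ (\sigma=-1).
\]
So $\|m-U\|=O(\e)$ and $\|m'-U'\|=O(\e^2)$. Therefore
\[
\|u-\Reff f\|\leqslant C\e,\qquad \|\nabla(u-\Reff f)\|\leqslant C\e^{3/2}.
\]
In the original variables these are the first two estimates of the theorem.

Moreover, $m'(\ell)=U'(\ell)+O(\e^{5/2})$, and so $m(\ell)=-qU'(\ell)+O(\e^2)$. Hence $\|m-U+qU'(\ell)\eta(\e\,\cdot)\|\leqslant C\e^{3/2}$. This is the third estimate. The corrector $\cK^0$ preserves parity, and for $f$ of parity $\sigma$ it is given in the original variables by
\begin{equation}\label{K0}
(\cK^0f)(x):=-q\,\big((\Heff-\lambda)^{-1}\cP_Lf\big)'(L-0)\;\eta(x_1)\,\mathcal{E}_0(x_1)\,\chi^{(\e)}_L(x).
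\end{equation}
This completes the proof. \qed

\section{Proof of Theorem~\ref{th3}}

(i) By \eqref{K}, $\|\cK\|_0=\max_\sigma|s_\sigma|/(2\RE\kappa)$. Differentiating $\chi^{(\e)}_0$ in $x_2$ shows that $\|\e\cK\|_1\geqslant\frac\pi2\|\cK\|_0$. In view of \eqref{noncrit}, it is enough to find one parity for which $M\ne\ell$.

For $\ell=0$ we have $M=G_{22}>0$. For $\ell>0$ we use the identity
\[
M(t):=G_{22}-\frac{tG_{12}^2}{1+tG_{11}}=\sup_{w\in X\setminus\{0\}}\frac{|\tau(w)|^2}{\fb[w]+t|\mu(w)|^2},\qquad t\geqslant0 .
\]
It holds because $g_2-tG_{12}(1+tG_{11})^{-1}g_1$ represents $\tau$ with respect to the norm in the denominator.

Let $0<\ell\leqslant1$. Take $\sigma=-1$ and put $z:=\pi\ell/2$. Then $M=M(t)$ with $t=\frac\pi2\cot z\geqslant0$. The function $w$ equal to $x_1(\chi-a)$ in $\Omega_0$ and to zero in $\Omega_1$ has $\tau(w)=\ell$ and $\mu(w)=a\ell$. A direct calculation gives
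\[
\fb[w]+t\mu(w)^2=\ell-a^2\ell\big(1-\tfrac13z^2-z\cot z\big)<\ell .
\]
Hence $M>\ell$.

Let $\ell>1$. Choose the parity for which $|c(\ell)|\leqslant\frac2\pi|c'(\ell)|$. By Lemma~\ref{lm2}, $0<D/c'(\ell)<G_{11}+1$, and so $M\leqslant M(1)$. By \eqref{jump}, orthogonality and \eqref{trace}, every $w\in X$ satisfies
\[
|\tau(w)|^2\leqslant\|w(\ell+0,\cdot)+\tau(w)\chi\|^2=\|w(\ell-0,\cdot)+\mu(w)\|^2\leqslant\fb[w]+|\mu(w)|^2 .
\]
Hence $M\leqslant1<\ell$.

(ii) From \eqref{q}, the inequality $G_{12}^2\leqslant G_{11}G_{22}$ and Lemma~\ref{lm2} we get
\[
q\geqslant\frac{G_{11}}{1+\frac\pi2G_{22}}\geqslant C^{-1}.
\]
Applying \eqref{K0} to $f=\chi^{(\e)}_L\mathcal{E}_0\cos\frac{\pi x_1}{2L}$ shows that $\|\cK^0\|_0\geqslant C^{-1}$. The claim now follows from Theorem~\ref{th2}.

(iii) We work in the original variables. For $j\geqslant2$ let $\nu_j(\e)$ be the $j$-th min-max value of $\cH^{(\e)}_L-\pi^2/(4\e^2)$. Rescaling $x_2$ alone gives the form $\|\p_1u\|^2+\e^{-2}(\|\p_2u\|^2-\frac{\pi^2}{4}\|u\|^2)$ on a fixed domain, so $\nu_j$ is continuous in $\e$. Test functions that depend only on $x_1$ and are supported in $[-L,L]$ give
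\[
\nu_j(\e)\leqslant\frac{\pi^2j^2}{4L^2}-\frac{\pi^2}{4\e^2}\to-\infty,\qquad\e\to+0 .
\]
On the other hand, $\nu_j(L/(j-1))=0$, because $j-1<\ell_j$. Hence $-1$ is an eigenvalue for some $\e=\e_j<L/(j-1)$. Let $\psi$ be a corresponding normalized eigenfunction, so that $\Res\psi=(-1-\lambda)^{-1}\psi$.

The operator $\Reff$ is normal, and its spectrum lies in the closed set $\Sigma:=\{(t-\lambda)^{-1}:t\geqslant0\}\cup\{0\}$. Therefore, for $\e=\e_j$,
\[
\|(\Res-\Reff)\psi\|\geqslant\dist\big((-1-\lambda)^{-1},\Sigma\big)>0,
\]
and this lower bound does not depend on $j$. \qed

\end{document}
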